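\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}
\title[Regular polygons as minimizers]{Regular polygons as minimizers for the interaction energy with mildly repulsive potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the interaction energy with potential $|x|^p/p-|x|^q/q$ for $2<q<p<4$. We prove that in the plane, when $q$ is close to $2$, every minimizer among all probability measures is the uniform measure on the vertices of a regular polygon. The number of vertices is an explicit function of $p$ and $q$, up to rounding. It runs through all large integers as $q\downarrow2$, which produces infinitely many first-order phase transitions. We also exhibit arbitrarily many strict local minimizers, and show that in every dimension $d\ge2$ a minimizer has a number of atoms of order $(q-2)^{-(d-1)/(p-2)}$.
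\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\mathcal P(\R^d)$ be the set of Borel probability measures on $\R^d$. The \emph{interaction energy} of $\mu\in\mathcal P(\R^d)$ is
\begin{equation}\label{energy}
E(\mu)=\frac12\iint V(x-x')\,d\mu(x)\,d\mu(x').
\end{equation}
Its Wasserstein gradient flow is the aggregation equation
\[
\partial_t\mu=\nabla\cdot(\mu\,\nabla V*\mu),
\]
a basic model for swarms and granular media \cite{cdfls}. The minimizers of $E$ are the patterns that the model is expected to select. We take the power-law potential
\[
V(x)=|x|^p/p-|x|^q/q,\qquad p>q,
\]
which is repulsive at distances below $1$ and attractive at larger distances.

For $q\le2\le p\le4$ the energy is convex on centered measures \cite{lopes}, and this has led to many explicit minimizers \cite{dlm1,frank,fm}. In particular, if $d\ge2$ and $q=2<p<4$, the minimizer is the uniform measure on a sphere \cite{dlm1}. In the \emph{mildly repulsive} case $q>2$, convexity fails and rotational symmetry is broken. Rings are seen to split into clusters \cite{bclr,ksub}, and Carrillo, Figalli and Patacchini \cite{cfp} proved that every global minimizer has finite support.

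The natural question is which finite configuration is selected. Kang, Kim, Lim and Seo \cite{kkls} showed that for $d=1$ and large $p$ the only local minimizer consists of two equal masses, and they asked what the global minimizer is for smaller $p$. Lim and McCann \cite{lm} proved that the regular simplex is the global minimizer for large $p$ in every dimension. Davies, Lim and McCann \cite{dlm2} showed that this holds exactly from a threshold in $p$ onwards, and in particular for all $p\ge4$. They posed the structure of minimizers below the threshold as an open problem. Davies \cite{davies} proved that, for $d\ge2$ and $2<p<4$, the number of atoms tends to infinity as $q\downarrow2$. We know of no result in the literature that identifies a minimizer with $q>2$ below the threshold.

In this paper we solve the problem in the plane for all exponents at which minimizers have many atoms. For an integer $M\ge3$, let $\rho_M$ be the uniform probability measure on the vertices of a centered regular $M$-gon whose circumradius has the optimal value
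\[
R_M=\Big(\frac{b_M(q)}{b_M(p)}\Big)^{\frac1{p-q}},\qquad b_M(\alpha)=\frac1M\sum_{j=1}^{M-1}\Big(2\sin\frac{\pi j}M\Big)^\alpha .
\]
For $2<q<p<4$ define
\begin{gather*}
N_*=N_*(p,q)=\Big(\frac{H(p)}{H(q)}\Big)^{\frac1{p-q}},\\
H(\alpha)=\Big(1+\frac1\alpha\Big)\Big|\sin\frac{\pi\alpha}2\Big|\,\Gamma\Big(1+\frac\alpha2\Big)^2\zeta(\alpha+1),
\end{gather*}
where $\zeta$ is the Riemann zeta function.

\begin{thm}\label{main}
There are absolute constants $N_0,C_0$ with the following property. Let $d=2$, $2<q<p<4$ and $N_*\ge N_0$. Then every global minimizer of \eqref{energy} equals $\rho_N$, up to a rigid motion, for an integer $N$ with
\[
|N-N_*|\le\frac12+\frac{C_0}{N_*}.
\]
\end{thm}

\begin{remark}
$N_*$ tends to infinity as $(p,q)$ approaches any point of the segment $[2,4)\times\{2\}$. So the theorem covers a full neighborhood of this segment in $\{2<q<p\}$. No symmetry, number of atoms or equality of masses is assumed. The minimizer is unique up to rigid motions unless $N_*$ is within $C_0/N_*$ of a half-integer.
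\end{remark}

\begin{cor}\label{cascade}
Let $d=2$ and fix $p\in(2,4)$. As $q\downarrow2$, the minimizers are regular polygons with
\[
N\sim\Big(\frac{4H(p)}{3\pi\zeta(3)\,(q-2)}\Big)^{\frac1{p-2}}
\]
vertices. For every large $N$ there is an open interval of values of $q$ on which $\rho_N$ is the unique minimizer up to rigid motions, and there is a value of $q$ at which both $\rho_N$ and $\rho_{N+1}$ are minimizers.
\end{cor}

For example, $N\sim\zeta(4)/(\zeta(3)(q-2))$ when $p=3$.

Next, let $d_\lambda$, $1\le\lambda\le\infty$, be the $\lambda$-Wasserstein metric. We call $\rho$ a \emph{strict $d_\lambda$-local minimizer} if every $\mu$ in some $d_\lambda$-neighborhood of $\rho$ with $E(\mu)\le E(\rho)$ is a rigid motion of $\rho$. In contrast with the uniqueness theorem of \cite{kkls}, there can be arbitrarily many of these.

\begin{thm}\label{local}
There is an absolute constant $c_0>0$ such that, under the hypotheses of Theorem \ref{main}, $\rho_M$ is a strict $d_\lambda$-local minimizer whenever $|M-N_*|\le c_0N_*$ and $1\le\lambda\le\infty$.
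\end{thm}

Our last theorem describes the range of Theorem \ref{main} without reference to the exponents, and gives the sharp form of the results of \cite{cfp,davies} in all dimensions $d\ge2$.

\begin{thm}\label{count}
(1) There is an absolute constant $N_1$ such that, for $d=2$ and all $p>q>2$, every global minimizer with more than $N_1$ atoms is a regular polygon with equal masses.\\
(2) Let $d\ge2$ and $2<p<4$. There is $C=C(d,p)$ such that, for all $q>2$ close enough to $2$, every global minimizer $\mu$ satisfies
\[
C^{-1}(q-2)^{-\frac{d-1}{p-2}}\le\#\supp\mu\le C(q-2)^{-\frac{d-1}{p-2}}.
\]
\end{thm}

The proof of Theorem \ref{main} rests on a monotonicity formula. Let $\T=\R/2\pi\mathbb Z$ and $\hat\nu(k)=\int e^{-ik\theta}d\nu(\theta)$, and let $\nu_M$ be the uniform probability measure on the $M$ points $2\pi j/M$.

\begin{prop}\label{mono}
For $\nu\in\mathcal P(\T)$ and an integer $M\ge1$, let
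\[
G(s)=\frac{\cosh s-1}{s}\Big(\sum_{k\in\mathbb Z}e^{-s|k|/M}|\hat\nu(k)|^2-\coth\frac s2\Big),\qquad s>0.
\]
If $\nu$ is a rotation of $\nu_M$, then $G\equiv0$. Otherwise $G$ is strictly increasing.
\end{prop}

We write $V$ as a superposition of the kernels $r^2/(|x|^2+r^2)$, with a weight that changes sign exactly once. The large scales give a convex energy, which confines the mass near a circle. On that circle the small scales give a weighted integral of $G$. Proposition \ref{mono} then bounds the energy from below, up to one term of unknown sign. This term is present because $N_*$ need not be an integer. We identify it with a winding number, and it becomes negligible when $M$ is chosen to be that winding number.

Several ingredients have a history. Lower bounds by Hermite interpolation come from the linear programming method; see \cite{ck} and, for measures, \cite{bs,bgmpv}. The interpolant used here is the periodic form of the band-limited majorant of the Poisson kernel \cite{ccm}. The expression of a winding number through Fourier coefficients is due to Brezis; see \cite{bk}. Convexity of radial potentials in the variable $|x|^2$ was used in \cite{fm}, and the second variation argument in Section \ref{S4} refines that of \cite{cfp}.

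Section \ref{S2} proves Proposition \ref{mono} and the winding number formula. Section \ref{S3} proves Theorems \ref{main} and \ref{local} and Corollary \ref{cascade}, and Section \ref{S4} proves Theorem \ref{count}. Section \ref{S5} lists what remains open.

\section{Proof of Proposition \ref{mono}}\label{S2}

We write $X\lesssim Y$ or $X=O(Y)$ for bounds with an absolute constant, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. The letters $c,C$ denote positive absolute constants. We identify $\T$ with $(-\pi,\pi]$.

Given $\nu\in\mathcal P(\T)$, let $\gamma$ be the law of $\theta-\theta'$ under $\nu\otimes\nu$, and put $\gamma_k=\int e^{ik\theta}d\gamma=|\hat\nu(k)|^2$. Define the \emph{deficit}
\[
D_M=\sum_{0<k<M}\Big(1-\frac kM\Big)^3\gamma_k+M\int\frac{1-\cos M\theta}{(1+M^2\theta^2)^2}\,d\gamma(\theta).
\]
It vanishes exactly when $\nu$ is a rotation of $\nu_M$. Indeed, the integral vanishes if and only if $\nu$ lives on a rotated $M$-gon, and the sum then vanishes if and only if the masses are equal.

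For $y>0$ the Poisson kernel is
\[
P_y(\theta)=\sum_ke^{-y|k|}e^{ik\theta}=\frac{\sinh y}{\cosh y-\cos\theta}=\sum_{j\in\mathbb Z}\frac{2y}{(\theta+2\pi j)^2+y^2}.
\]
Comparing Fourier coefficients gives
\begin{equation}\label{interp}
(\cosh My-1)P_y(\theta)=\sum_{|k|<M}\sinh\big((M-|k|)y\big)e^{ik\theta}-(1-\cos M\theta)P_y(\theta).
\end{equation}

\begin{proof}[Proof of Proposition \ref{mono}]
Take $y=s/M$ in \eqref{interp} and integrate against $\gamma$. The term $k=0$ equals $(\cosh s-1)\coth(s/2)$, so
\begin{equation}\label{G}
G(s)=2\sum_{0<k<M}\frac{\sinh(s(1-k/M))}s\,\gamma_k-\int\sum_j\frac{2M(1-\cos M\theta)}{M^2(\theta+2\pi j)^2+s^2}\,d\gamma .
\end{equation}
Thus $G\equiv0$ if $D_M=0$. Now differentiate, use $x\cosh x-\sinh x\ge x^3/3$ in the first term, and keep only $j=0$ in the second. This gives
\begin{equation}\label{G'}
G'(s)\ge\min\Big\{\frac{2s}3,\frac{4s}{1+s^4}\Big\}D_M ,
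\end{equation}
which proves the proposition.
\end{proof}

The next lemma computes the value of $G$.

\begin{lem}\label{wind}
Let $n\ge10$ be real, $|M/n-1|\le\frac1{10}$ and $s\asymp1$. Put
\[
\Psi(\theta)=\sum_{n/2<k<3n/2}\hat\nu(k)e^{ik\theta}.
\]
(a) We have $|G(s)|\lesssim D_M+\sqrt{D_M}$ and $\sup_\theta\big||\Psi|-1\big|^2\lesssim MD_M$.\\
(b) If $|\Psi|\ge\frac12$ everywhere and $\Psi$ has winding number $N$, then
\[
|N-M|\lesssim M\sqrt{D_M},\qquad G(s)=\frac{M-N}M+O(D_M).
\]
\end{lem}

\begin{proof}
Write $D=D_M$, and let $\|\cdot\|$ be the $L^2$ norm for $d\theta/2\pi$. By the definition of $D$,
\begin{equation}\label{low}
\sum_{0<|k|\le9M/10}\gamma_k\lesssim D.
\end{equation}
For an even function $f(\xi)$ on $\R$, put
\[
B[f]=\sum_mf(\tfrac mM)(\gamma_m-\gamma_{M+m})=\int(1-\cos M\theta)\sum_mf(\tfrac mM)e^{im\theta}\,d\gamma .
\]
Suppose that $f$ is smooth on $[0,\infty)$, decays exponentially with its derivatives, and has $f'(0+)=0$. Four integrations by parts show that its Fourier transform is $O((1+x^2)^{-2})$. By Poisson summation, the last sum is then $O(M(1+M^2\theta^2)^{-2})$. Hence $B[f]=O(D)$, with a constant depending on $f$.

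Fix an even smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $[-\frac45,\frac45]$ and supported in $[-\frac9{10},\frac9{10}]$. From $B[\xi^2\chi]=O(D)$ and \eqref{low} we get
\begin{equation}\label{second}
\sum_m\frac{m^2}{M^2}\chi(\tfrac mM)\gamma_{M+m}\lesssim D.
\end{equation}
The integral in \eqref{G} is $B[e^{-s|\xi|}/s]$, and $e^{-s|\xi|}/s+|\xi|\chi$ has zero slope at $0+$. Also $\sinh(su)/s=u+O(u^3)$ for $0\le u\le1$. Using \eqref{low} in the second line, we obtain
\begin{align*}
G(s)&=2\sum_{0<k<M}\Big(1-\frac kM\Big)\gamma_k+B\big[|\xi|\chi\big]+O(D)\\
&=2\sum_{m<0}\frac{|m|}M\chi(\tfrac mM)\gamma_{M+m}-\sum_m\frac{|m|}M\chi(\tfrac mM)\gamma_{M+m}+O(D).
\end{align*}
Let $\psi=e^{-iM\theta}\Psi=\sum_{m\in\mathcal W}\hat\nu(M+m)e^{im\theta}$. The index set $\mathcal W$ contains all $|m|\le M/3$ and lies in $\{|m|\le4M/5\}$. So \eqref{second} gives
\begin{equation}\label{odd}
G(s)=-\frac1M\sum_{m\in\mathcal W}m\,\gamma_{M+m}+O(D),\qquad\|\psi'\|^2\lesssim M^2D.
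\end{equation}

We claim that $\||\psi|-1\|^2\lesssim D$. Fix an even smooth $f$ supported in $[-\frac13,\frac13]$, with $f(0)=1$ and nonnegative Fourier transform. Then $\phi=\sum f(\frac mM)e^{im\theta}\ge0$. Let $g=\phi*\nu$ and $\psi_1=\phi*(e^{-iM\theta}\nu)$, so that $|\psi_1|\le g$. We have $\|g-1\|^2\lesssim D$ by \eqref{low}, and $\|\psi-\psi_1\|^2\lesssim D$ by \eqref{second}. Finally,
\[
\|g-|\psi_1|\|^2\le\|g\|^2-\|\psi_1\|^2=B[f^2]\lesssim D.
\]
This proves the claim.

The first bound in (a) now follows from \eqref{odd} and the Cauchy--Schwarz inequality. The second follows from $\sup u^2\lesssim\|u\|^2+\|u\|\|u'\|$ with $u=|\psi|-1$.

For (b), write $\psi=|\psi|e^{i\varphi}$. The mean of $\varphi'$ is $N-M$, and $|\varphi'|\le2|\psi'|$, so $|N-M|\le2\|\psi'\|$. Moreover
\[
\sum_{m\in\mathcal W}m\,\gamma_{M+m}=\int|\psi|^2\varphi'\,\frac{d\theta}{2\pi}=N-M+\int(|\psi|^2-1)\varphi'\,\frac{d\theta}{2\pi}.
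\]
The last integrand is at most $3\big||\psi|-1\big||\psi'|$ in absolute value, so the integral is $O(MD)$. Insert this in \eqref{odd}.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{local}}\label{S3}

Let $2<q<p<4$ and identify $\R^2$ with $\mathbb C$. Write $I_W(\eta)=\iint W(x-x')\,d\eta\,d\eta$. With $a(\alpha)=\frac{2|\sin(\pi\alpha/2)|}{\pi\alpha}$, set
\begin{gather*}
\ep=\Big(\frac{a(q)}{a(p)}\Big)^{\frac1{p-q}},\qquad Z=(p-q)a(p)\ep^p=(p-q)a(q)\ep^q,\\
\kappa=(p-2)(p-q),\qquad\omega(u)=\frac{u^p-u^q}{p-q},\\
w(r)=a(p)r^p-a(q)r^q=Z\omega(r/\ep).
\end{gather*}
By the mean value theorem in the exponent,
\begin{equation}\label{omega}
\frac{\omega(u)}{\log u}\ \text{ lies between $u^2$ and $u^4$},\qquad|\omega'(u)|\lesssim(1+|\log u|)(u+u^3).
\end{equation}
In particular $w<0$ on $(0,\ep)$ and $w>0$ on $(\ep,\infty)$. Euler's beta integral gives
\begin{equation}\label{rep}
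V(x)=\int_0^\infty\Big(k_r(x)-1+\frac{|x|^2}{r^2}\Big)w(r)\frac{dr}r,\qquad k_r(x)=\frac{r^2}{|x|^2+r^2}.
\end{equation}
Each $k_r$ is a mixture of Gaussians, hence positive definite.

As $M\to\infty$, $b_M(\alpha)$ tends to $b_\infty(\alpha)=\Gamma(\alpha+1)/\Gamma(1+\alpha/2)^2$, which defines $R_\infty$. For $3\le M\le\infty$ we have $b_M(p)\le2^{p-q}b_M(q)$ and $b_M(2)=2$. With H\"older's inequality this gives $\frac12\le R_M\le2^{-1/2}$. Moreover
\begin{equation}\label{RM}
|R_M-R_\infty|\lesssim M^{-2}.
\end{equation}
Indeed, $-\log R_M$ is the mean of $b_M'/b_M$ over $[q,p]$, and $b_M,b_M'$ are trapezoidal sums of periodic functions whose second derivatives are bounded in $L^1$. Next let
\[
J(\alpha)=\int_0^\infty\frac{s^{\alpha+1}\,ds}{\cosh s-1}=2\Gamma(\alpha+2)\zeta(\alpha+1),\qquad\xi_*=\Big(\frac{J(p)}{J(q)}\Big)^{\frac1{p-q}}\asymp1.
\]
Since $aJ/b_\infty=4H/\pi$, we have
\begin{equation}\label{Nstar}
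N_*=R_\infty\xi_*/\ep\asymp1/\ep .
\end{equation}

For the rest of this section $N_*$ is larger than a suitable absolute constant, so $\ep$ is small. Put
\[
L=\log(1/\ep),\qquad\ell=\ep L^2,
\]
and write $X\lessapprox Y$ for $X\le CL^CY$. We shall use
\begin{equation}\label{facts}
Z\le\kappa\ep^2,\qquad\ep^{p-q}\ge\frac{q-2}{p-2},\qquad\frac1{p-2}\lesssim L.
\end{equation}
The first two bounds hold because $a(\alpha)/(\alpha-2)$ is decreasing and at most $1$. The third is trivial for $p\ge3$. For $p<3$, note that $L$ is the mean of $a'/a$ over $[q,p]$, and that $a'/a\ge\frac1{\alpha-2}-C$ on $(2,3]$.

Split $V=V_0+V_1$, where the short-range part is
\[
V_0(x)=\int_0^\ell k_r(x)w(r)\frac{dr}r .
\]
If a signed measure $\eta$ with finite $p$-th moment has vanishing moments of orders $0$ and $1$, then \eqref{rep} gives
\begin{equation}\label{convex}
I_{V_1}(\eta)=\int_\ell^\infty I_{k_r}(\eta)w(r)\frac{dr}r\ge0 .
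\end{equation}

\begin{lem}\label{short}
We have $|V_0|\lessapprox Z$ and $|\nabla^2V_0|\lessapprox\kappa k_\ell$. Moreover, there is a signed measure $\tau$ on $(0,\ell]$ such that
\[
K(x):=\tfrac12x\cdot\nabla V_0(x)=\int k_r(x)\,d\tau(r),\qquad\int\Big(1+\frac\ep r\Big)d|\tau|\lessapprox Z.
\]
In particular $|K|\lessapprox Z$.
\end{lem}

\begin{proof}
The first bound follows from \eqref{omega}. For $r\le\ell$ we have $|\nabla^2k_r|\lesssim r^{-2}k_r\le r^{-2}k_\ell$, and
\[
\int_0^\ell\frac{|w|}{r^3}dr=\frac Z{\ep^2}\Big(\frac1{(p-2)(q-2)}+\int_1^{L^2}\frac{\omega(u)}{u^3}du\Big).
\]
Since $Z\ep^{-2}\le(p-q)(q-2)\le\kappa$, this is $\lessapprox\kappa(p-2)^{-2}\lessapprox\kappa$ by \eqref{facts}.

Finally, $x\cdot\nabla k_r=-r\partial_rk_r$. Integration by parts gives the formula for $K$ with $d\tau=\frac12w'(r)\,dr-\frac12w(\ell)\,d\delta_\ell$, and \eqref{omega} gives the bound on $\tau$.
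\end{proof}

In the next three lemmas, $M$ is an integer with $|M/N_*-1|\le\frac1{10}$ and $R=R_M$. Further, $\rho$ is a rotation of $\rho_M$, and $\sigma$ is the uniform probability measure on the circle $|x|=R$.

\begin{lem}\label{long}
Write $V_1*\rho(x)=U(|x|^2)+\Xi(x)$, where $U(|x|^2)=V_1*\sigma(x)$.\\
(a) $U''(v)\ge c\kappa/(1+v)$ for all $v>0$.\\
(b) $|\Xi|\le Z\ep^{10}$ on $\R^2$, and $|\nabla\Xi|+|\nabla^2\Xi|\le Z\ep^{10}$ on $\{|x|\le2\}$.
\end{lem}

\begin{proof}
We start with a formula valid in $\R^d$, $d\ge2$, for the uniform measure $\sigma$ on a centered sphere. Let $V*\sigma(x)=\Phi(|x|^2)$. In the variable $v=|x|^2$, the bilaplacian of this function is $16v^{1-d/2}(v^{1+d/2}\Phi'')''$. As $\Phi$ is smooth near $0$, two integrations give
\begin{equation}\label{bilap}
v^{1+d/2}\Phi''(v)=c_d\int(v-|z|^2)_+\,\Delta^2V(z-x_*)\,dz,
\end{equation}
where $c_d>0$ and $x_*$ is any point of the sphere.

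In the plane,
\[
\Delta^2V(z)=p(p-2)^2|z|^{p-4}-q(q-2)^2|z|^{q-4}.
\]
The second bound in \eqref{facts} implies that $\Delta^2V\ge\kappa|z|^{p-4}$ for $|z|\ge\ep$, and that
\[
\int_{|z|<\ep}\Delta^2V=2\pi\big(p(p-2)\ep^{p-2}-q(q-2)\ep^{q-2}\big)\ge0 .
\]
The mean value theorem in the exponent gives $|\Delta^2V|\lesssim\kappa|z|^{-2}(1+|\log|z||)$ for $|z|<1$. Hence $\int_{|z|<\ep}|z||\Delta^2V|\lesssim\kappa\ep L$.

The weight $(v-|z|^2)_+$ is nonnegative and $2$-Lipschitz on the disc $|z-x_*|<\ep$. So this disc contributes at least $-C\kappa\ep L$ to the integral in \eqref{bilap}, and it contributes nothing if $v\le\frac1{16}$. On the support of the weight, $|z-x_*|^{p-4}\ge\frac1{2(1+v)}$. So the complement of the disc contributes at least $c\kappa v^2/(1+v)$. We conclude that $\Phi''(v)\ge c\kappa/(1+v)$.

Now put $Q=(|x|^2+R^2+r^2)^2-4R^2|x|^2$. Then
\[
Q=(|x|^2+r^2-R^2)^2+4R^2r^2=(|x|^2-r^2-R^2)^2+4r^2|x|^2,
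\]
and the Fourier series of the Poisson kernel gives
\[
k_r(x-Re^{i\theta})=\frac{r^2}{\sqrt Q}\Big(1+2\operatorname{Re}\sum_{j\ge1}z^je^{-ij\theta}\Big),\quad z=\frac{2Rx}{|x|^2+R^2+r^2+\sqrt Q}.
\]
Thus $k_r*\sigma=r^2Q^{-1/2}\le1$. For $r\le1$ we have $|\partial_v^2Q^{-1/2}|\le2Q^{-3/2}\lesssim r^{-3}(1+v)^{-1}$. Therefore
\[
|\Phi''-U''|\lesssim\frac1{1+v}\int_0^\ell\frac{|w|}{r^2}dr\lessapprox\frac{Z/\ep}{1+v}\le\frac{\kappa\ep}{1+v},
\]
which proves (a).

For (b), we may assume that $R$ is a vertex of $\rho$. The moments of $\rho-\sigma$ vanish up to order $2$, so
\[
\Xi(x)=\int_\ell^\infty\frac{2r^2}{\sqrt Q}\operatorname{Re}\frac{z^M}{1-z^M}\;w(r)\frac{dr}r .
\]
The two expressions for $Q$ show that $Q\ge r^2$ and $|z|\le(1+r)^{-1}$. In particular $|z|^M\le\frac12$ for $r\ge\ell$. On $|x|\le2$, the derivatives of $Q^{-1/2}$ and $z$ up to order $2$ are $O((r+1/r)^C)$. Also $w(r)\le Z(r/\ep)^5$. So each quantity in (b) is at most
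\[
Z\ep^{-C}\int_\ell^\infty(1+r)^{C-M}dr\le Z\ep^{-C}e^{-cL^2},
\]
which is much smaller than $Z\ep^{10}$.
\end{proof}

We regard a radial function $W$ on the plane also as the function $W(Re^{i\theta}-R)$ on $\T$. With $r=2R\sinh(y/2)$ we then have
\begin{equation}\label{kr}
k_r(\theta)=\frac{\cosh y-1}{\cosh y-\cos\theta}=\tanh\frac y2\;P_y(\theta).
\end{equation}
Let $y_\ell$ be the value of $y$ at $r=\ell$. The short-range energy of $\nu\in\mathcal P(\T)$ is
\begin{equation}\label{F}
F(\nu):=\int V_0\,d\gamma=\frac12\int_0^{y_\ell}\Big(\sum_ke^{-y|k|}\gamma_k\Big)\,w\Big(2R\sinh\frac y2\Big)dy .
\end{equation}

The following lemma reduces the planar problem to the circle, with an error that vanishes on the polygon.

\begin{lem}\label{reduce}
Let $\mu\in\mathcal P(\R^2)$ be centered, with $E(\mu)\le E(\rho_M)$. Write $x=R(1+t)e^{i\theta}$ with $t\ge-1$, taking $\theta=0$ at the origin. Let $\nu$ be the law of $\theta$ under $\mu$, and let $D_M$ be its deficit. Then
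\[
F(\nu)-F(\nu_M)+c\kappa\int t^2d\mu\le Z\ep^{5/2}D_M .
\]
\end{lem}

\begin{proof}
The $p$-th moment of $\mu$ is finite because $E(\mu)<\infty$. Choose the rotation $\rho$ of $\rho_M$ so that its vertex angles $\theta_0+2\pi j/M$ satisfy $\int\cos M(\theta-\theta_0)\,d\nu=|\hat\nu(M)|$. Let $\dist(\theta)$ be the distance from $\theta$ to these angles. Then
\begin{equation}\label{dist}
\int\dist^2d\nu\lesssim1-\gamma_M=\int(1-\cos M\theta)\,d\gamma\lesssim M^3D_M .
\end{equation}
Put $K_0=K*\nu_M(0)$, so that $|K_0|\lessapprox Z$.

\smallskip\noindent\emph{Step 1: the long-range part.} By the choice of $R$, the radial derivative of $V*\rho$ vanishes at each vertex $x_*$. That is,
\[
2R^2U'(R^2)+\partial_t\Xi(x_*)+K_0=0 .
\]
Hence $|U'(R^2)|\lessapprox Z\le\kappa\ep^2$. Lemma \ref{long}(a) gives
\[
U(|x|^2)-U(R^2)\ge R^2U'(R^2)(2t+t^2)+c\kappa t^2 .
\]
By symmetry $\partial_\theta\Xi(x_*)=0$. Taking for $x_*$ the vertex nearest in angle, Lemma \ref{long}(b) gives
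\[
|\Xi(x)-\Xi(x_*)-t\,\partial_t\Xi(x_*)|\lesssim Z\ep^{10}(t^2+\dist(\theta)^2).
\]
Here we use Taylor's formula if $|t|\le\frac12$, and the uniform bound otherwise. Adding these estimates and expanding $I_{V_1}$ around $\rho$, we obtain
\begin{equation}\label{step1}
I_{V_1}(\mu)-I_{V_1}(\rho)\ge I_{V_1}(\mu-\rho)+\int\big(-2K_0t+c\kappa t^2-CZ\ep^{10}\dist^2\big)d\mu .
\end{equation}

\smallskip\noindent\emph{Step 2: $\mu$ does not concentrate.} The left side of \eqref{step1} is at most $I_{V_0}(\rho)-I_{V_0}(\mu)\lessapprox Z$. Since $K_0^2/\kappa\lessapprox Z$, it follows that $I_{V_1}(\mu-\rho)\lessapprox Z$. On $[\sqrt\ep,2\sqrt\ep]$ we have $w\ge Z/\ep$. By \eqref{convex}, some $r$ in this interval has $I_{k_r}(\mu-\rho)\lessapprox\ep$. The Cauchy--Schwarz inequality for the kernel $k_r$ gives $|k_r*(\mu-\rho)|^2\le I_{k_r}(\mu-\rho)$ everywhere, and $k_r*\rho\lesssim r$ because $r\ge1/M$. Thus
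\begin{equation}\label{step2}
\sup_x\,k_{\sqrt\ep}*\mu(x)\lessapprox\sqrt\ep .
\end{equation}

\smallskip\noindent\emph{Step 3: the short-range part.} For two points $x,x'$, put
\[
T=V_0(x-x')-V_0(\theta-\theta')-(t+t')K(\theta-\theta').
\]
This is the remainder in the first-order Taylor expansion at $t=t'=0$. If $|t|,|t'|\le\sqrt\ep$, the segment from $Re^{i\theta}-Re^{i\theta'}$ to $x-x'$ has length at most $2\sqrt\ep$. On it, $k_\ell\le k_{\sqrt\ep}\lesssim k_{\sqrt\ep}(x-x')$, so Lemma \ref{short} gives
\[
|T|\lessapprox\kappa(t^2+t'^2)\,k_{\sqrt\ep}(x-x').
\]
Otherwise $|T|\lessapprox Z(1+|t|+|t'|)\lesssim\kappa\ep(t^2+t'^2)$. By \eqref{step2},
\[
\iint|T|\,d\mu\,d\mu\lessapprox\kappa\sqrt\ep\int t^2d\mu .
\]
Combining this with \eqref{convex}, \eqref{dist} and \eqref{step1}, we find
\[
0\ge F(\nu)-F(\nu_M)+\int\big(2t\,(K*\nu(\theta)-K_0)+c\kappa t^2\big)d\mu-CZ\ep^7D_M .
\]
By Young's inequality,
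\begin{equation}\label{step3}
F(\nu)-F(\nu_M)+c\kappa\int t^2d\mu\le\frac C\kappa\|K*\nu-K_0\|_{L^2(\nu)}^2+CZ\ep^7D_M .
\end{equation}

\smallskip\noindent\emph{Step 4: the radial force.} Let $r\le\ell$, so that $y\lesssim\ell$ and $My\asymp r/\ep$. By \eqref{interp} and \eqref{kr},
\[
k_r*\nu-k_r*\nu_M(0)=\tanh\frac y2\sum_{0<|k|<M}\frac{\sinh((M-|k|)y)}{\cosh My-1}\hat\nu(k)e^{ik\theta}-S*\nu,
\]
where $S=(1-\cos M\theta)k_r/(\cosh My-1)$. By convexity of $\sinh$, the first term is bounded by
\[
2\tanh\frac y2\coth\frac{My}2\sum_{0<k<M}\Big(1-\frac kM\Big)|\hat\nu(k)|\lessapprox\ep\sqrt{M\log M\,D_M}\lessapprox\sqrt{\ep D_M}.
\]
For the second term, $0\le S\lesssim(1-\cos M\theta)/(M^2y^2+M^2\theta^2)$. This yields the two bounds
\[
S\lesssim\frac1{1+M^2\theta^2},\qquad S\lesssim\Big(1+\frac\ep r\Big)^2\frac{1-\cos M\theta}{1+M^2\theta^2}.
\]
Multiplying them and using Jensen's inequality,
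\[
\|S*\nu\|_{L^2(\nu)}^2\le\int S^2d\gamma\lesssim\Big(1+\frac\ep r\Big)^2\ep D_M .
\]
Integration against $\tau$ gives $\|K*\nu-K_0\|_{L^2(\nu)}\lessapprox Z\sqrt{\ep D_M}$. As $Z/\kappa\le\ep^2$, the right side of \eqref{step3} is $\lessapprox Z\ep^3D_M$. This proves the lemma.
\end{proof}

For real $m$ with $|m/N_*-1|\le\frac1{10}$, define
\[
\Omega_m(s)=\frac s{\cosh s-1}\,\omega\Big(\frac{2R}\ep\sinh\frac s{2m}\Big),\qquad A(m)=\int_0^{my_\ell}\Omega_m(s)\,ds .
\]

\begin{lem}\label{angular}
With $c_*=J(q)\xi_*^{-q}\asymp1$, we have
\begin{equation}\label{A}
A(m)=c_*\Big(1-\frac m{N_*}\Big)+O\Big(\Big(1-\frac m{N_*}\Big)^2+\ep^2\Big).
\end{equation}
There is $s_0\asymp1$ such that every $\nu\in\mathcal P(\T)$ satisfies
\begin{equation}\label{lower}
F(\nu)-F(\nu_M)\ge\frac Z{2M}\big(cD_M+A(M)G(s_0)\big).
\end{equation}
\end{lem}

\begin{proof}
Let $\xi=m\ep/R\asymp1$. We have $my_\ell\asymp L^2$, and on the range of integration the argument of $\omega$ is $(s/\xi)(1+O(\ep^2s^2))$. By \eqref{omega}, up to an error $O(\ep^2)$, $A(m)$ equals
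\[
\int_0^\infty\frac{s\,\omega(s/\xi)}{\cosh s-1}ds=\frac{J(p)\xi^{-p}-J(q)\xi^{-q}}{p-q}=J(q)\xi^{-q}\,\frac{(\xi_*/\xi)^{p-q}-1}{p-q}.
\]
By \eqref{RM} and \eqref{Nstar}, $\xi/\xi_*=m/N_*+O(\ep^2)$. This gives \eqref{A}.

The function $\Omega_M$ changes sign once, from negative to positive, at a point $s_0\asymp1$. Substituting $s=My$ in \eqref{F}, we get
\[
F(\nu)-F(\nu_M)=\frac Z{2M}\Big(A(M)G(s_0)+\int_0^{My_\ell}\big(G(s)-G(s_0)\big)\Omega_M(s)\,ds\Big).
\]
The integrand is nonnegative by Proposition \ref{mono}. On $[2s_0,3s_0]$ we have $\Omega_M\ge c$, and $G(s)-G(s_0)\ge cD_M$ by \eqref{G'}. This proves \eqref{lower}.
\end{proof}

Lemmas \ref{reduce} and \ref{angular} together show that every centered $\mu$ with $E(\mu)\le E(\rho_M)$ satisfies
\begin{equation}\label{key}
D_M+\frac{\kappa M}Z\int t^2d\mu\lesssim\Big(\Big|1-\frac M{N_*}\Big|+\ep^2\Big)|G(s_0)| .
\end{equation}
Let $\Psi$ be the function of Lemma \ref{wind} for the angular law $\nu$ of $\mu$, with $n=N_*$. Note that $\Psi$ does not depend on $M$.

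\begin{lem}\label{rigid}
There is an absolute constant $c_0\in(0,\frac1{10}]$ with the following property. Suppose that $|M/N_*-1|\le c_0$, that $\mu$ is centered with $E(\mu)\le E(\rho_M)$, that $|\Psi|\ge\frac12$, and that $\Psi$ has winding number $M$. Then $\mu$ is a rotation of $\rho_M$.
\end{lem}

\begin{proof}
By Lemma \ref{wind}(b), $|G(s_0)|\lesssim D_M$. If $c_0$ and $\ep$ are small, \eqref{key} forces $D_M=0$ and $t=0$ $\mu$-almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mu$ be centered, with $E(\mu)\le E(\rho_M)$ for all integers $M$ such that $|M/N_*-1|\le c_0$. We show that $\mu$ is one of these finitely many polygons. This also proves that the minimum is attained.

Let $M_0$ be an integer nearest to $N_*$. By \eqref{key} and Lemma \ref{wind}(a),
\[
D_{M_0}\lesssim\ep\big(D_{M_0}+\sqrt{D_{M_0}}\big),\qquad\text{so}\qquad D_{M_0}\lesssim\ep^2 .
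\]
By Lemma \ref{wind} again, $|\Psi|=1+O(\sqrt\ep)$ uniformly, and the winding number $N$ of $\Psi$ satisfies $|N-M_0|\lesssim1$. Lemma \ref{rigid} with $M=N$ shows that $\mu$ is a rotation of $\rho_N$.

It remains to locate $N$. Take $R=R_{M_0}$ in \eqref{F}. For integers $m$ we have $F(\nu_m)=e(m)$, where
\[
e(m)=\frac12\int_0^{y_\ell}\coth\frac{my}2\;w\Big(2R\sinh\frac y2\Big)dy .
\]
For real $m=N_*+O(1)$, \eqref{A} gives
\[
e'(m)=-\frac{Z}{2m^2}A(m)=\frac{Zc_*}{2N_*^3}\big(m-N_*+O(\ep)\big).
\]
On the other hand, Lemma \ref{reduce} with $M=M_0$ gives $e(N)-e(M_0)\le CZ\ep^{9/2}$. Hence $(N-N_*)^2\le(M_0-N_*)^2+C\ep\le\frac14+C\ep$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Suppose that $\mu_j\to\rho_M$ in $d_\lambda$ and $E(\mu_j)\le E(\rho_M)$. The barycenters tend to $0$, so after translation the $\mu_j$ are centered and still converge weakly to $\rho_M$. Their angular laws then converge weakly to a rotation of $\nu_M$. So the trigonometric polynomials $\Psi_j$ converge uniformly to a unimodular multiple of $e^{iM\theta}$. Lemma \ref{rigid} applies for all large $j$.
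\end{proof}

\begin{proof}[Proof of Corollary \ref{cascade}]
The asymptotic formula follows from $H(q)\sim\frac{3\pi}4\zeta(3)(q-2)$. Since $N_*$ is continuous in $q$, for large $N$ there is a closed interval of values of $q$ on which $N\le N_*\le N+1$, with the values $N$ and $N+1$ taken at its two ends. By Theorem \ref{main}, the only possible minimizers on this interval are $\rho_N$ and $\rho_{N+1}$, and each is the unique minimizer near the corresponding end. So the continuous function $E(\rho_N)-E(\rho_{N+1})$ vanishes somewhere in the interval.
\end{proof}

\section{Proof of Theorem \ref{count}}\label{S4}

We recall the following from \cite[Theorem 1.1 and Section 2]{cfp}. Let $p>q>2$ and let $\mu$ be a global minimizer in $\R^d$. Then $\supp\mu$ is finite, has diameter at most $(p/q)^{1/(p-q)}<2$, and consists of minimum points of $V*\mu$. Moreover $I_V(\eta)\ge0$ for every signed measure $\eta$ of total mass zero on $\supp\mu$.

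Let $2<q<p<4$, with $\ep$ not necessarily small. Constants may now depend on $d$. Formula \eqref{rep} remains true if $k_r$ is replaced by $g_r(x)=e^{-|x|^2/r^2}$ and $a(\alpha)$ by $a(\alpha)\Gamma(1+\alpha/2)$. So there are $Z'>0$ and $\ep'\asymp\ep$ such that
\begin{equation}\label{gauss}
I_V(\eta)=Z'\int_0^\infty I_{g_r}(\eta)\,\omega(r/\ep')\frac{dr}r
\end{equation}
for every compactly supported $\eta$ with vanishing moments of orders $0$ and $1$. By Plancherel's theorem, for each fixed $\beta>0$,
\begin{equation}\label{sob}
\|\eta\|^2_{H^{-(d+\beta)/2}}\asymp\int_0^1I_{g_r}(\eta)\,r^\beta\frac{dr}r .
\end{equation}

\begin{lem}\label{sep}
There is $c=c(d)>0$ such that a ball of radius $c\ep$ contains at most $\binom{d+2}2$ atoms of a global minimizer.
\end{lem}

\begin{proof}
Suppose that a ball of radius $u\ep'$, with $u\le1/e$, contains more atoms. They carry a signed measure $\eta\ne0$ that annihilates all polynomials of degree at most $2$. Rescale the ball to the unit ball. Minimality and \eqref{gauss} give
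\[
\int_0^\infty I_{g_r}(\eta)\,\omega(ur)\frac{dr}r\ge0 .
\]
Let $X=\|\eta\|^2_{H^{-(d+4)/2}}>0$. By \eqref{omega} and \eqref{sob}, the range $r<1/u$ contributes at most $-cu^4X$.

Test $\eta$ against $e^{-i\xi\cdot x}$ minus its quadratic Taylor polynomial, multiplied by a fixed cutoff. This gives $|\hat\eta(\xi)|^2\lesssim|\xi|^6(1+|\xi|)^{d+4}X$, and hence $I_{g_r}(\eta)\lesssim r^{-6}X$ for $r\ge1$. Since $\omega(ur)\le(ur)^5$ for $r>1/u$, this range contributes at most $Cu^6X$. We reach a contradiction if $u$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
(1) If $p\ge4$, the minimizer is the equilateral triangle \cite{dlm2}. If $p<4$ and $N_*\ge N_0$, Theorem \ref{main} applies. Otherwise $\ep\gtrsim1$ by \eqref{Nstar}, and Lemma \ref{sep} and the diameter bound give an absolute bound on the number of atoms.

(2) Constants may now also depend on $p$. As $q\downarrow2$ we have $\ep\asymp(q-2)^{1/(p-2)}$. Let $\sigma$ be the uniform measure on the centered sphere whose radius $R\in[\frac12,2^{-1/2}]$ is optimal among spheres. Write $V*\sigma=\Phi(|x|^2)$, so that $\Phi'(R^2)=0$.

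For $q=2$, $\Delta^2V$ is a positive multiple of $|x|^{p-4}$, and \eqref{bilap} gives $\Phi''\ge c$ on $[0,4]$. As $q\downarrow2$, $\nabla^2V$ stays locally bounded, and $V$ converges smoothly away from the origin. So $\Phi''$ converges uniformly on $[0,4]$, and $\Phi''\ge c$ there for all $q$ close to $2$.

Let $\mu$ be a centered minimizer. It is supported in $\{|x|\le2\}$. With $\eta=\mu-\sigma$,
\[
0\ge I_V(\mu)-I_V(\sigma)=I_V(\eta)+2\int V*\sigma\,d\eta\ge I_V(\eta).
\]
Put $f(r)=I_{g_r}(\eta)\ge0$ and $m(r)=I_{g_r}(\mu)$. The function $m$ is nondecreasing. Since $I_{g_r}(\sigma)\lesssim r^{d-1}$, we have
\[
\tfrac12m(r)-Cr^{d-1}\le f(r)\le2m(r)+Cr^{d-1}.
\]
For $\Lambda\ge e$, \eqref{omega} and \eqref{gauss} therefore give
\begin{equation}\label{balance}
\int_{\Lambda\ep'}^\infty f(r)\Big(\frac r{\ep'}\Big)^2\frac{dr}r\le\int_0^{\ep'}f(r)\,|\omega(r/\ep')|\frac{dr}r\le C\big(m(\ep')+\ep^{d-1}\big).
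\end{equation}
The range $[\Lambda\ep',2\Lambda\ep']$ shows that the left side is at least $c\Lambda^2m(\Lambda\ep')-C\Lambda^{d+1}\ep^{d-1}$. Fixing $\Lambda$ large, we get $m(\Lambda\ep')\lesssim\ep^{d-1}$. The sum of the squared masses of the atoms is at most $m(\Lambda\ep')$. Hence $\#\supp\mu\gtrsim\ep^{1-d}$.

For the upper bound, we now know that $f(r)\lesssim\ep^{d-1}$ for $r\le\Lambda\ep'$, and that the left side of \eqref{balance} is $O(\ep^{d-1})$. By \eqref{sob},
\[
\|\eta\|^2_{H^{-(d+1)/2}}\lesssim\int_0^1f(r)\,dr\lesssim\ep^d\le\ep^2 .
\]
The functions $V$ and $\nabla V$ are bounded in $H^{(d+1)/2}_{\rm loc}$, uniformly in $q\in[2,p]$. Hence $|V*\eta|+|\nabla V*\eta|\lesssim\ep$ on $\{|x|\le2\}$.

Let $x$ be an atom of $\mu$. It minimizes $V*\mu$, so $\Phi(|x|^2)-\Phi(R^2)\lesssim\ep$, and thus $|x|\ge\frac14$. Also $\nabla V*\mu(x)=0$, so $|\Phi'(|x|^2)|\lesssim\ep$, and thus $\big||x|-R\big|\lesssim\ep$. The shell defined by this inequality is covered by $O(\ep^{1-d})$ balls of radius $c\ep$. Lemma \ref{sep} gives $\#\supp\mu\lesssim\ep^{1-d}$.
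\end{proof}

\section{Further observation}\label{S5}

We have not computed $N_0$, and our argument does not reach the planar phases with few atoms. By Theorem \ref{count}(1), what remains of the planar problem concerns measures with a bounded number of atoms. We expect the same answer there.

\smallskip\noindent{\bf Conjecture.} For $d=2$ and all $p>q>2$, every global minimizer of \eqref{energy} is a regular polygon with equal masses.

\smallskip
In other dimensions we ask the following.

\smallskip\noindent{\bf Q1.} For $d=1$, the setting of \cite{kkls}, Lemma \ref{sep} bounds the number of atoms by $C(1+N_*)$. For $2<p<3$ and $q\downarrow2$, do the atoms become equally spaced, with masses following the density found in \cite{frank}?

\smallskip\noindent{\bf Q2.} For $d\ge3$, does $(q-2)^{(d-1)/(p-2)}\,\#\supp\mu$ have a limit as $q\downarrow2$? For $d=3$, do the atoms locally form a triangular lattice on the sphere?

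\end{document}
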